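\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sensitivity of the Schr\"odinger hidden-variable theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove Aaronson's conjecture that the Schr\"odinger hidden-variable theory,
defined by matrix scaling of the moduli of a unitary matrix, is robust. In
dimension $N$ the theory is H\"older continuous, but its best H\"older exponent is
of order $1/N$. Robustness fails already for the maximally mixed state. We also
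show that sampling a single transition of the theory is PSPACE-hard when the state
and the unitary matrix are given by quantum circuits.
\end{abstract}

\section{Introduction}\label{s:intro}

In this paper we give a negative answer to the robustness question for the
Schr\"odinger theory, raised by Aaronson in \cite{Aar}, and determine the order of
the H\"older exponent of that theory.

Let $U$ be a unitary $N\times N$ matrix and let $\rho$ be a state, that is, a
positive semidefinite $N\times N$ matrix of trace one. Measurement in the standard
basis, before and after the application of $U$, gives the probability vectors
\begin{equation}\label{e:pq}
p_j=\rho_{jj},\qquad q_i=(U\rho U^*)_{ii}.
\end{equation}
A \emph{coupling} of $p$ and $q$ is a nonnegative matrix with column sums $p_j$ and
row sums $q_i$. A hidden-variable theory in the sense of \cite{Aar} provides such a
coupling for every pair $(\rho,U)$. Its entry $(i,j)$ is the probability that the
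hidden variable has initial value $j$ and final value $i$.

\begin{defi}\label{d:ST}
Start with the matrix $|U|:=(|U_{ij}|)$. Alternately rescale its columns to have
sums $p_j$ and its rows to have sums $q_i$. The \emph{Schr\"odinger theory} assigns
to $(\rho,U)$ the limit $P(\rho,U)$ of this process.
\end{defi}

The limit always exists, see \cite{Aar} or Section \ref{s:var}. We write
$\|X\|_\infty$ for the largest modulus of an entry of a matrix $X$.

\begin{defi}\label{d:omega}
For $0<\eps\le1$ we put
\[
\omega_N(\eps):=\sup\,\|P(\rho,U)-P(\rho',U')\|_\infty ,
\]
the supremum being taken over all states and unitary matrices of size $N$ with
$\|\rho-\rho'\|_\infty\le\eps$ and $\|U-U'\|_\infty\le\eps$.
\end{defi}

The \emph{robustness axiom} of \cite{Aar} requires that for every positive
polynomial $f$ there be a positive polynomial $g$ such that
\begin{equation}\label{e:robust}
\omega_N\bigl(1/g(N)\bigr)\le 1/f(N)\qquad\text{for all }N .
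\end{equation}
Aaronson proved the corresponding property for a different theory, based on network
flows, and conjectured it for the Schr\"odinger theory. Our main result is the
following.

\begin{mainthm}[Theorem \ref{t:main}]
For all $N\ge5$ and $0<\eps\le1$,
\[
\frac1{4N}\,\eps^{2/(N-2)}\;\le\;\omega_N(\eps)\;\le\;3N^4\,\eps^{1/(N+1)} .
\]
In particular, the Schr\"odinger theory does not satisfy the robustness axiom.
\end{mainthm}

Thus the number of correct bits of $\rho$ and $U$ required to determine $P(\rho,U)$
within $N^{-2}$ is of exact order $N\log N$, whereas the conjecture predicts
$O(\log N)$. The lower estimate uses one pure state and two real orthogonal
matrices. The two exponents differ asymptotically by a factor $2$, and we do not
determine the best one exactly.

The same construction has a computational consequence, Theorem \ref{t:pspace}. If
$\rho$ and $U$ are specified by quantum circuits, then a bounded number of samples
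from $P(\rho,U)$ suffices to evaluate a quantified Boolean formula. For comparison,
it is shown in \cite{Aar} that the histories of any theory satisfying the axioms of
robustness and indifference allow one to solve the problems in the class SZK.

The proof is organized as follows. In Section \ref{s:var} we describe $P(\rho,U)$
as the minimum point of a strictly convex function on a polytope, and express the
critical point equations in terms of alternating cycles. In Section \ref{s:upper}
we combine these equations with Aaronson's flow lemma. This gives an a priori bound
for an entry of $P(\rho,U)$ by the $N$-th root of the corresponding entry of $|U|$,
and from it the upper estimate.

In Section \ref{s:flux} we compute the minimum point for matrices built from the
cycles of a permutation. The mass transported along a cycle depends on the
geometric mean of the weights of its links. A link of exponentially small weight is
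therefore hardly an obstacle, while a link of weight zero stops all transport. In
Section \ref{s:main} we realize both situations by nearby orthogonal matrices and
prove the main theorem. Section \ref{s:pspace} contains the hardness result.

There are two appendices. Appendix \ref{a:flow} gives a proof of the flow lemma.
Appendix \ref{a:mixed} treats the maximally mixed state, and so shows that the
failure of robustness does not depend on small probabilities in (\ref{e:pq}).

The scaling problem goes back to Schr\"odinger \cite{Sch}. For matrices it was
studied by Sinkhorn \cite{Sin64}, and its description by relative entropy is due,
in the generality needed here, to Csisz\'ar \cite{Csi}. Qualitative continuity of
the doubly stochastic limit was proved in \cite{Sin72}. It is well known in the
algorithmic theory that scaling factors can be exponentially large, see e.g.\
\cite{LSW}. Our examples show that this can happen for the moduli of a unitary
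matrix, with the marginals (\ref{e:pq}) which that matrix itself prescribes. The
encoding of formulas in Section \ref{s:pspace} is that of Barrington \cite{Bar}, as
applied to polynomial space by Cai and Furst \cite{CF}.

\section{The variational characterization}\label{s:var}

Let $A$ be a nonnegative $N\times N$ matrix and let $p,q$ be probability vectors.
We often denote a position $(i,j)$ by a single letter $e$. Let $\cP(A,p,q)$ be the
polytope of couplings $P$ of $p$ and $q$ such that $P_e=0$ whenever $A_e=0$. On it
we consider the function
\[
D_A(P):=\sum_{e:\,A_e>0}P_e\log\frac{P_e}{A_e},
\]
with $0\log0=0$. This function is continuous and strictly convex. If the polytope
is nonempty, then $D_A$ has a unique minimum point, which we denote by $P(A,p,q)$.

We use the following case of \cite[Thm.\ 3.2]{Csi}: \emph{if $\cP(A,p,q)$ is
nonempty, then the alternate rescaling of the columns and rows of $A$ to the sums
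$p$ and $q$ converges to $P(A,p,q)$.} In our setting the hypothesis holds by the
following flow lemma.

\begin{lemma}[Aaronson \cite{Aar}]\label{l:flow}
Let $p,q$ be given by {\rm(\ref{e:pq})}. Then there is a coupling $Q$ of $p$ and
$q$ with $Q_e\le|U_e|$ for all $e$.
\end{lemma}

A proof is included in Appendix \ref{a:flow}. We conclude that
\begin{equation}\label{e:var}
P(\rho,U)=P(|U|,p,q).
\end{equation}

\begin{remark}\label{r:delete}
Every coupling vanishes on the columns with $p_j=0$ and on the rows with $q_i=0$.
These may therefore be deleted from $A$ when computing $P(A,p,q)$.
\end{remark}

\begin{defi}
An \emph{alternating cycle} of length $\ell$, where $2\le\ell\le N$, is a pair
$(C_+,C_-)$ of sets of positions of the form
\[
C_+=\{(i_k,j_k):k\in\Z/\ell\Z\},\qquad C_-=\{(i_k,j_{k+1}):k\in\Z/\ell\Z\},
\]
with distinct rows $i_k$ and distinct columns $j_k$.
\end{defi}

Note that $(C_-,C_+)$ is then an alternating cycle as well.

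\begin{lemma}\label{l:critical}
Let $P=P(A,p,q)$ and let $(C_+,C_-)$ be an alternating cycle such that $P>0$ on
$C_+$ and $A>0$ on $C_-$. Then $P>0$ on $C_-$, and
\[
\prod_{e\in C_+}\frac{P_e}{A_e}=\prod_{e\in C_-}\frac{P_e}{A_e}.
\]
\end{lemma}

\begin{proof}
Let $P^t$ be obtained from $P$ by subtracting $t$ on $C_+$ and adding $t$ on $C_-$.
This preserves row and column sums, so $P^t\in\cP(A,p,q)$ for small $t\ge0$. If $P$
vanished somewhere on $C_-$, the right derivative of $D_A(P^t)$ at $t=0$ would be
$-\infty$, contradicting minimality. Hence $P>0$ on $C_-$, and $P^t$ also belongs
to the polytope for small $t<0$. The derivative at $t=0$ therefore vanishes, which
is the asserted identity.
\end{proof}

Our cycles will be supplied by a standard cut argument.

\begin{lemma}\label{l:cycle}
Let $X$ be a real $N\times N$ matrix, and let $\delta$ be the sum of the absolute
values of its row sums and of its column sums. Let $e$ be a position with
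$X_e>\delta$ and put $\eta:=(X_e-\delta)/N^2$. Then there is an alternating cycle
with $e\in C_+$ such that
\[
X\ge\eta\ \text{ on }C_+,\qquad X\le-\eta\ \text{ on }C_- .
\]
\end{lemma}

\begin{proof}
Form a directed graph whose vertices are the rows and the columns. Draw an arrow
from column $j$ to row $i$ if $X_{ij}\ge\eta$, and from row $i$ to column $j$ if
$X_{ij}\le-\eta$. Write $e=(i_0,j_0)$. There is an arrow from $j_0$ to $i_0$, so it
suffices to find a directed path from $i_0$ to $j_0$; a shortest one closes up to
the required cycle.

Let $I$ and $J$ be the sets of rows and columns reachable from $i_0$, and assume
that $j_0\notin J$. Then $e\in I\times J^c$. Moreover, $X>-\eta$ on $I\times J^c$
and $X<\eta$ on $I^c\times J$. Subtracting the column sums over $J$ from the row
sums over $I$, we obtain
\[
\delta\ \ge\ \sum_{I\times J^c}X_{ij}-\sum_{I^c\times J}X_{ij}
\ \ge\ X_e-(N^2-1)\eta\ =\ \delta+\eta ,
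\]
a contradiction.
\end{proof}

\section{The upper estimate}\label{s:upper}

We first bound the mass that a small entry of $U$ can carry.

\begin{lemma}\label{l:apriori}
For every position $e$ we have $P(\rho,U)_e\le2N^2\,|U_e|^{1/N}$.
\end{lemma}

\begin{proof}
Put $A=|U|$ and $P=P(\rho,U)$, and let $Q$ be as in Lemma \ref{l:flow}. All entries
of $A$ are at most $1$, so the assertion is clear if $P_e\le Q_e$.

Otherwise we apply Lemma \ref{l:cycle} to $X=P-Q$, with $\delta=0$ and
$\eta=(P_e-Q_e)/N^2\le1$. Let $\ell$ be the length of the resulting cycle. On $C_+$
we have $P\ge\eta$, and on $C_-$ we have $P<Q\le A$. By Lemma \ref{l:critical},
\[
\frac{\eta^{\ell}}{A_e}\ \le\ \prod_{f\in C_+}\frac{P_f}{A_f}
\ =\ \prod_{f\in C_-}\frac{P_f}{A_f}\ \le\ 1 .
\]
Hence $\eta^N\le A_e$, and $P_e=Q_e+N^2\eta\le A_e+N^2A_e^{1/N}$. The result
follows.
\end{proof}

\begin{prop}\label{p:upper}
Let $(\rho,U)$ and $(\rho',U')$ have marginals $p,q$ and $p',q'$, and put
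\[
\delta:=\sum_j|p_j-p'_j|+\sum_i|q_i-q'_i|,\qquad \eps:=\|U-U'\|_\infty .
\]
Then
\[
\|P(\rho,U)-P(\rho',U')\|_\infty\le\delta+2N^4\eps^{1/(N+1)} .
\]
\end{prop}

\begin{proof}
Write $P,P'$ for the two couplings, and put $A=|U|$, $A'=|U'|$ and
$d=\|P-P'\|_\infty$. We may assume that $d>\delta$ and, by symmetry, that
$P_e-P'_e=d$ for some $e$. Put
\[
\eta:=\frac{d-\delta}{N^2}\in(0,1],\qquad a:=\Bigl(\frac{\eta}{2N^2}\Bigr)^N .
\]
By Lemma \ref{l:cycle} there is an alternating cycle with
\begin{equation}\label{e:gap}
P\ge P'+\eta\ \text{ on }C_+,\qquad P'\ge P+\eta\ \text{ on }C_- .
\end{equation}
Lemma \ref{l:apriori} gives $A\ge a$ on $C_+$ and $A'\ge a$ on $C_-$.

We claim that $\eps\ge a\eta/2$. Assume not. At each position $f$ of the cycle,
both $A_f$ and $A'_f$ then exceed $a/2$. Their two quotients are thus at most
$1+2\eps/a<1+\eta$. We may apply Lemma \ref{l:critical} to $P$ with $(C_+,C_-)$ and
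to $P'$ with $(C_-,C_+)$. It follows that $P$ and $P'$ are positive on the whole
cycle, and that
\[
\prod_{f\in C_+}\frac{P_f}{P'_f}\ \prod_{f\in C_-}\frac{P'_f}{P_f}
\ =\ \prod_{f\in C_+}\frac{A_f}{A'_f}\ \prod_{f\in C_-}\frac{A'_f}{A_f}.
\]
The entries of a coupling are at most $1$, so by (\ref{e:gap}) every factor on the
left is at least $1+\eta$. Every factor on the right is less than $1+\eta$. This
contradiction proves the claim.

Consequently $\eps\ge(\eta/(2N^2))^{N+1}$, and
$d=\delta+N^2\eta\le\delta+2N^4\eps^{1/(N+1)}$.
\end{proof}

\begin{remark}
For $U=U'$ the bound is just $\delta$. The theory is therefore robust under
perturbations of the state alone. In particular, $P(\rho,U)$ is the limit of
$P((1-t)\rho+tI/N,\,U)$ as $t\downarrow0$, so that defining the theory for singular
states by such a limit leads to the same couplings.
\end{remark}

\section{The flux along a cycle}\label{s:flux}

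Let $\pi$ be a permutation without fixed points of a finite set $\Omega$, let
$w:\Omega\to[0,\infty)$, and let $\mu$ be a probability vector on $\Omega$. We
define a matrix $A$, indexed by $\Omega\times\{0,1\}$, by
\begin{equation}\label{e:A}
A_{(x,a),(x,b)}=\tfrac12,\qquad A_{(\pi x,a),(x,b)}=\tfrac12\,w(x)
\qquad(x\in\Omega,\ a,b\in\{0,1\}),
\end{equation}
all other entries being zero. As marginals we take
\begin{equation}\label{e:mu}
p_{(x,a)}=q_{(x,a)}=\tfrac12\,\mu(x).
\end{equation}
The diagonal coupling belongs to $\cP(A,p,q)$, so that $P=P(A,p,q)$ is defined. We
call
\[
J(x):=\sum_{a,b}P_{(\pi x,a),(x,b)}
\]
the \emph{flux} at $x$.

\begin{lemma}\label{l:flux}
Let $Z$ be a cycle of $\pi$, of length $m$.
\begin{enumerate}
\item[{\rm(a)}] The four summands of $J(x)$ are equal, and $J$ is constant on $Z$.
\item[{\rm(b)}] If $\mu$ or $w$ vanishes at some point of $Z$, then $J=0$ on $Z$.
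\item[{\rm(c)}] If $\mu$ equals a constant $c>0$ on $Z$, then on $Z$ we have
\[
J=\frac{c\,\gamma}{1+\gamma},\qquad\text{where }\
\gamma:=\Bigl(\prod_{x\in Z}w(x)\Bigr)^{1/m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The data $A,p,q$ are invariant under the exchange of the two rows belonging to a
given $x$, and likewise under the exchange of the two columns. By uniqueness, the
same holds for $P$. Hence $P$ is constant on each $2\times2$ block. The column sums
show that the diagonal block at $x$ has mass $\mu(x)-J(x)$. The row sums at $\pi x$
then give $J(\pi x)=J(x)$. This proves (a). Assertion (b) follows, since
$J(x)\le\mu(x)$ and since $J(x)=0$ if $w(x)=0$.

For (c) we may assume by (b) that $\gamma>0$. The value $J$ on $Z$ can be varied in
$[0,c]$ independently of the other cycles. The contribution of $Z$ to $D_A$ equals
\[
m(c-J)\log\frac{c-J}2+\sum_{x\in Z}J\log\frac{J}{2w(x)} .
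\]
This is a convex function of $J$, with derivative
$m\log\bigl(J/(\gamma(c-J))\bigr)$. Its minimum is attained where
$J=\gamma(c-J)$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{prop}\label{p:lower}
Let $m\ge2$, $N\ge2m+1$ and $0<\eps\le1$. There are a pure state $\rho$ and real
orthogonal matrices $U_0,U_\eps$ of size $N$ with $\|U_\eps-U_0\|_\infty=\eps$ and
\[
\|P(\rho,U_\eps)-P(\rho,U_0)\|_\infty\ \ge\ \frac{\eps^{1/m}}{8m}.
\]
\end{prop}

\begin{proof}
Denote $2m+1$ of the standard basis vectors by $e_*$ and $e_{k,a}$, where
$1\le k\le m$ and $a\in\{0,1\}$. Put
\[
u_k:=\frac{e_{k,0}+e_{k,1}}{\sqrt2},\qquad v_k:=\frac{e_{k,0}-e_{k,1}}{\sqrt2}.
\]
For $0\le s\le1$ let $U_s$ fix all $v_k$ and the remaining $N-2m-1$ basis vectors,
and let
\begin{equation}\label{e:U}
\begin{aligned}
U_su_k&=u_{k+1}\qquad(1\le k<m),\\
U_su_m&=s\,u_1+\sqrt{1-s^2}\;e_*,\\
U_se_*&=\sqrt{1-s^2}\;u_1-s\,e_* .
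\end{aligned}
\end{equation}
This matrix is orthogonal. The nonzero entries of $U_s-U_0$ have moduli $s$, $s/2$
and $(1-\sqrt{1-s^2})/\sqrt2$, so that $\|U_s-U_0\|_\infty=s$.

Let $\rho=\psi\psi^*$ with $\psi=m^{-1/2}\sum_kv_k$. Since $U_s\psi=\psi$, both
marginals equal $1/(2m)$ at each index $(k,a)$ and vanish elsewhere. We delete the
other indices, as permitted by Remark \ref{r:delete}. What remains of $|U_s|$ is
the matrix (\ref{e:A}) for the cycle $\pi=(1\,2\,\cdots\,m)$, with $w(k)=1$ for
$k<m$ and $w(m)=s$. By (\ref{e:var}) and Lemma \ref{l:flux}, applied with $c=1/m$,
\begin{equation}\label{e:entry}
P(\rho,U_s)_{(\pi k,a),(k,b)}=\frac1{4m}\cdot\frac{s^{1/m}}{1+s^{1/m}} .
\end{equation}
The assertion follows on comparing $s=\eps$ with $s=0$.
\end{proof}

\begin{remark}
By (\ref{e:entry}), the label $k$ of the hidden variable never changes under $U_0$,
whereas it changes with probability $1/3$ under $U_\eps$ for $\eps=2^{-m}$.
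\end{remark}

\begin{thm}\label{t:main}
For all $N\ge5$ and $0<\eps\le1$,
\[
\frac1{4N}\,\eps^{2/(N-2)}\;\le\;\omega_N(\eps)\;\le\;3N^4\,\eps^{1/(N+1)} .
\]
In particular, the Schr\"odinger theory does not satisfy the robustness axiom.
\end{thm}

\begin{proof}
The lower estimate follows from Proposition \ref{p:lower} with
$m=\lfloor(N-1)/2\rfloor$, since $(N-2)/2\le m\le N/2$.

For the upper estimate, let $\|\rho-\rho'\|_\infty\le\eps$ and
$\|U-U'\|_\infty\le\eps$. Then $\sum_j|p_j-p'_j|\le N\eps$. In terms of the trace
norm and the operator norm,
\[
\sum_i|q_i-q'_i|\ \le\ \|\rho-\rho'\|_{\rm tr}+2\|U-U'\|_{\rm op}
\ \le\ N^{3/2}\eps+2N\eps .
\]
The number $\delta$ of Proposition \ref{p:upper} is therefore at most
$4N^2\eps\le N^4\eps^{1/(N+1)}$, and that proposition gives the estimate.

Finally, for any positive polynomial $g$ we have $g(N)^{-2/(N-2)}\to1$ as
$N\to\infty$. Hence (\ref{e:robust}) fails for $f(N)=5N$ and all large $N$.
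\end{proof}

Shorter cycles show that even a much weaker form of the axiom fails.

\begin{corollary}
Let $0<\eps\le1/4$ and put $m=\lceil\log_2(1/\eps)\rceil$. Then
$\omega_N(\eps)\ge1/(16m)$ for all $N\ge2m+1$. In particular, for every fixed $K>0$
the quantity $\omega_N(N^{-K})$ is at least of order $1/\log N$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{p:lower} and use that $\eps^{1/m}\ge1/2$.
\end{proof}

\section{The complexity of sampling a transition}\label{s:pspace}

In this section a circuit is a quantum circuit composed of Hadamard, NOT, CNOT and
Toffoli gates. We recall that deciding the truth of a closed quantified Boolean
formula is PSPACE-complete \cite{SM}. The following lemma is due to Barrington
\cite{Bar} and Cai and Furst \cite{CF}; we include the short argument.

\begin{lemma}\label{l:barrington}
Let $\varphi$ be a closed quantified Boolean formula in prenex form with $n\ge1$
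variables, and put $T=16^n$. There are permutations
$\sigma_0,\dots,\sigma_{T-1}$ of $\{0,\dots,4\}$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}] The permutation $\sigma_t$ can be computed in polynomial time from
$\varphi$ and the binary expansion of $t$.
\item[{\rm(b)}] The product $\sigma_{T-1}\cdots\sigma_0$ is a $5$-cycle if
$\varphi$ is true, and the identity if $\varphi$ is false.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a\uparrow b$ for the negation of $a\wedge b$. Then
\[
a\wedge b=(a\uparrow b)\uparrow(a\uparrow b),\qquad
a\vee b=(a\uparrow a)\uparrow(b\uparrow b).
\]
Expanding the quantifiers, we obtain a complete binary tree of $\uparrow$-gates of
depth $2n$ which evaluates $\varphi$. The value of a leaf can be computed in
polynomial time from its address. Let $[v]\in\{0,1\}$ denote the value of a node
$v$.

The commutator of the $5$-cycles $(0\,1\,2\,3\,4)$ and $(0\,2\,4\,3\,1)$ is a
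$5$-cycle. By conjugation, we may fix for every $5$-cycle $\tau$ two $5$-cycles
$\alpha,\beta$ with $\alpha\beta\alpha^{-1}\beta^{-1}=\tau^{-1}$. For a node $v$ of
height $h$ we define a word $W(v,\tau)$ of $4^h$ permutations with product
$\tau^{[v]}$. If $v$ is a leaf, it is the single letter $\tau^{[v]}$. If $v$ has
children $v_0,v_1$, it is the concatenation
\[
W(v_0,\alpha)\,W(v_1,\beta)\,W(v_0,\alpha^{-1})\,W(v_1,\beta^{-1}),
\]
with its first letter multiplied on the left by $\tau$. The product is then
$\tau^{1-[v_0][v_1]}=\tau^{[v]}$. A word belonging to the root satisfies (b). Each
of its letters is found by one descent through the tree, which proves (a).
\end{proof}

\begin{thm}\label{t:pspace}
From a closed quantified Boolean formula $\varphi$ one can construct in polynomial
time two circuits $V,U$ and a set $R$ of their qubits with the following property.
Let $\rho$ be the pure state prepared by $V$ from $|0\cdots0\rangle$. Under
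$P(\rho,U)$, the initial and final values of the hidden variable differ on $R$ with
probability $3/16$ if $\varphi$ is true, and with probability $7/16$ if $\varphi$
is false.
\end{thm}

\begin{proof}
We may assume that $\varphi$ is as in Lemma \ref{l:barrington}. Extend the
$\sigma_t$ to $\{0,\dots,7\}$ by fixing $5,6,7$, and put
\[
\Omega:=\Z/T\Z\times\{0,\dots,7\}\times\{0,1\},\qquad
\pi(t,s,f):=(t+1,\sigma_t(s),f).
\]
The permutation $\pi$ has no fixed points. Let $\mu$ be uniform on the $8T$ points
$(t,s,f(t,s))$, where $f(0,0)=1$ and $f(t,s)=0$ otherwise. The register $R$ holds
an element of $\Omega$. On one further qubit we use the vectors
$u=(|0\rangle+|1\rangle)/\sqrt2$ and $v=(|0\rangle-|1\rangle)/\sqrt2$. With $\Pi$
the permutation matrix of $\pi$, put
\[
\psi:=\sum_{x\in\Omega}\sqrt{\mu(x)}\,|x\rangle\otimes v,\qquad
U:=I\otimes vv^*+\Pi\otimes uu^* .
\]

The vector $\psi$ is prepared by Hadamard and NOT gates followed by a reversible
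computation of $f(t,s)$; this is the circuit $V$. The matrix $U$ is a controlled
application of $\pi$, conjugated by a Hadamard gate on the control. Both $\pi$ and
$\pi^{-1}$ are computable in polynomial time. By Bennett's method \cite{Ben}, the
controlled permutation therefore has a circuit of polynomial size whose ancillas
start and end at zero. Basis vectors with a nonzero ancilla have zero marginals,
and may be ignored by Remark \ref{r:delete}.

Now $U\psi=\psi$, so the marginals are given by (\ref{e:mu}), and $|U|$ is the
matrix (\ref{e:A}) with $w=1$. Every cycle of $\pi$ in the layer $f=1$ contains a
zero of $\mu$, and so does the cycle through $(0,0,0)$. By Lemma \ref{l:flux}(b),
these cycles carry no flux. On every other cycle $\mu$ equals $1/(8T)$, and Lemma
\ref{l:flux}(c) shows that exactly half of its mass moves.

The cycles of $\pi$ in the layer $f=0$ correspond to the cycles of
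$\sigma_{T-1}\cdots\sigma_0$ on $\{0,\dots,7\}$, with lengths multiplied by $T$.
The cycle through $(0,0,0)$ thus has length $5T$ if $\varphi$ is true and $T$ if it
is false. The remaining cycles of this layer have total mass $3/8$ and $7/8$,
respectively. The result follows.
\end{proof}

\begin{corollary}
Suppose that an oracle, given circuits $V$ and $U$ as above, returns independent
samples from a distribution within total variation distance $1/16$ of $P(\rho,U)$.
Then every language in {\rm PSPACE} can be decided with bounded error in polynomial
time, using a constant number of oracle calls.
\end{corollary}

\begin{proof}
The event in Theorem \ref{t:pspace} is observed with probability at most $1/4$ if
$\varphi$ is true and at least $3/8$ if it is false. A constant number of samples
distinguishes these cases.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:flow}}\label{a:flow}

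As in \cite{Aar}, we use the max-flow min-cut theorem. Join a source to column $j$
with capacity $p_j$, column $j$ to row $i$ with capacity $|U_{ij}|$, and row $i$ to
a sink with capacity $q_i$. A flow of value $1$ gives the required coupling. It
exists if every cut has capacity at least $1$, that is, if
\begin{equation}\label{e:cut}
\sum_{j\in J}p_j+\sum_{i\in I}q_i\ \le\ 1+\sum_{I\times J}|U_{ij}|
\end{equation}
for all sets $I$ of rows and $J$ of columns.

Let $E_I,E_J$ be the corresponding coordinate projections, and put $E=E_J$ and
$F=U^*E_IU$. The left-hand side of (\ref{e:cut}) equals
$\operatorname{tr}\rho(E+F)$, and so is at most $\|E+F\|_{\rm op}$. For the block
row $M=(E\ \ F)$ we have $MM^*=E+F$. Therefore
\[
\|E+F\|_{\rm op}=\|M^*M\|_{\rm op}
=\left\|\begin{pmatrix}E&EF\\ FE&F\end{pmatrix}\right\|_{\rm op}
\le1+\|FE\|_{\rm op}.
\]
Since $\|FE\|_{\rm op}=\|E_IUE_J\|_{\rm op}\le\sum_{I\times J}|U_{ij}|$, this
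proves (\ref{e:cut}). \qed

\section{The case of the maximally mixed state}\label{a:mixed}

For $\rho=I/N$ the matrix $NP(\rho,U)$ is the ordinary doubly stochastic scaling
limit of $|U|$. Robustness fails in this case too.

\begin{prop}
Let $m\ge2000$, $N=4m+1$ and $e^{-m/100}\le\eps\le1/2$. There are real orthogonal
matrices $U_0,U_\eps$ of size $N$ with $\|U_\eps-U_0\|_\infty=\eps$ and
\[
\|P(I/N,U_\eps)-P(I/N,U_0)\|_\infty\ \ge\ \frac1{40N}.
\]
\end{prop}

\begin{proof}
Divide the standard basis into a vector $e_*$ and $m$ cells of four vectors each.
Let $u_k$ be one half of the sum of the vectors in cell $k$. Define $U_s$ by
(\ref{e:U}), and as the identity on the orthogonal complement of
$u_1,\dots,u_m,e_*$. As before, $\|U_\eps-U_0\|_\infty=\eps$.

Put $A=|U_\eps|$. The diagonal block of each cell has diagonal entries $3/4$ and
other entries $1/4$, with sum $6$. For $k<m$, the block from cell $k$ to cell $k+1$
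has entries $1/4$, with sum $4$. The block $B$ from cell $m$ to cell $1$ has
entries $\eps/4$. The entries from cell $m$ to $e_*$ and from $e_*$ to cell $1$
equal $\frac12\sqrt{1-\eps^2}\ge\frac14$, and the diagonal entry at $e_*$ is
$\eps$. All other entries vanish.

The matrix $X=NP(I/N,U_\eps)$ minimizes $D_A$ among the doubly stochastic matrices
which vanish where $A$ does. Comparing row and column sums, we see that its mass
$J$ on the block from cell $k$ to cell $k+1$ is independent of $k<m$. Its mass on
the diagonal block of each of these $m-1$ cells is $4-J$. Put
\[
h(J):=(4-J)\log\frac{4-J}6+J\log\frac J4 .
\]
Then $h'(8/5)=0$ and $h''\ge1$ on $(0,4)$. By convexity of $t\log t$, the columns
of each cell $k<m$ contribute at least $h(J)$ to $D_A(X)$. The remaining five
columns contain $41$ nonzero entries of $A$, each of which contributes at least
$-1/e$. Hence
\begin{equation}\label{e:low}
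D_A(X)\ \ge\ (m-1)\Bigl(h(8/5)+\tfrac12(J-8/5)^2\Bigr)-16 .
\end{equation}

Define a competitor $Y$ as follows. It equals $\frac25A$ on the diagonal blocks of
the cells and on the blocks from cell $k$ to cell $k+1$, for $k<m$. Its entries are
$1/4$ from cell $m$ to $e_*$ and from $e_*$ to cell $1$, they are $3/80$ on $B$,
and they vanish elsewhere. This matrix is doubly stochastic, because
$\frac35+\frac25=\frac35+\frac14+\frac3{20}=1$. The columns of each cell $k<m$
contribute exactly $h(8/5)$ to $D_A(Y)$. The block $B$ contributes
$\frac35\log\frac3{20\eps}\le\log(1/\eps)$. The other terms are nonpositive, since
$Y\le A$ outside $B$. Thus
\[
D_A(X)\le D_A(Y)\le(m-1)\,h(8/5)+m/100 .
\]
Together with (\ref{e:low}) this gives
\[
(J-8/5)^2\le\frac{m/50+32}{m-1}\le\frac1{25},
\]
so that $J\ge7/5$.

The rows of cell $1$ receive mass $J$ from outside that cell, and at most $1$ of it
comes from $e_*$. Hence $X$ has mass at least $2/5$ on $B$, and one of its sixteen
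entries there is at least $1/40$. On the other hand $U_0$ vanishes on $B$, and
therefore so does $P(I/N,U_0)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aar}
S.~Aaronson, \emph{Quantum computing and hidden variables},
Phys. Rev. A \textbf{71} (2005), 032325.

\bibitem{Bar}
D.~A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize
exactly those languages in $NC^1$}, J. Comput. System Sci. \textbf{38} (1989),
150--164.

\bibitem{Ben}
C.~H. Bennett, \emph{Logical reversibility of computation},
IBM J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem{CF}
J.-Y. Cai and M.~Furst, \emph{PSPACE survives constant-width bottlenecks},
Internat. J. Found. Comput. Sci. \textbf{2} (1991), 67--76.

\bibitem{Csi}
I.~Csisz\'ar, \emph{$I$-divergence geometry of probability distributions and
minimization problems}, Ann. Probab. \textbf{3} (1975), 146--158.

\bibitem{LSW}
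N.~Linial, A.~Samorodnitsky and A.~Wigderson, \emph{A deterministic strongly
polynomial algorithm for matrix scaling and approximate permanents},
Combinatorica \textbf{20} (2000), 545--568.

\bibitem{Sch}
E.~Schr\"odinger, \emph{\"Uber die Umkehrung der Naturgesetze},
Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1931), 144--153.

\bibitem{Sin64}
R.~Sinkhorn, \emph{A relationship between arbitrary positive matrices and doubly
stochastic matrices}, Ann. Math. Statist. \textbf{35} (1964), 876--879.

\bibitem{Sin72}
R.~Sinkhorn, \emph{Continuous dependence on $A$ in the $D_1AD_2$ theorems},
Proc. Amer. Math. Soc. \textbf{32} (1972), 395--398.

\bibitem{SM}
L.~J. Stockmeyer and A.~R. Meyer, \emph{Word problems requiring exponential time},
Proc. 5th ACM Symposium on Theory of Computing (1973), 1--9.

\end{thebibliography}
\end{document}
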